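# Strategy Logic with Almost Hierarchical Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthon, Maubert, Murano, Rubin and Vardi proved that Strategy Logic with imperfect information, $\mathrm{SL}_{ii}$, can be model checked on hierarchical instances, where inner strategy quantifiers see at least as much as outer ones. We extend their theorem to *almost hierarchical* instances. Here we only ask that each common-knowledge cell of a group of quantifiers contain boundedly many information sets of one of its outermost members. The order among players may change along a play, lapse for a while, or never hold. The class covers hierarchical instances, public actions, and synthesis under recurring hierarchical information, where we remove the assumption that objectives are observable. We also prove a converse. Take any game, extended by one unobserved bit, and any preorder prescribing how observations may be nested. The resulting fragment of $\mathrm{SL}_{ii}$ is decidable on that game if and only if all its instances are almost hierarchical.

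Our main tool is a layering lemma, which uses endomorphisms of epistemic structures to build one fixed hierarchy with perfect recall. We also show that a natural weakening of our condition fails: two-player synthesis is undecidable even when all chains of overlapping information sets have bounded length.

## I. Introduction

Many questions about multi-agent systems, from distributed synthesis to the existence of equilibria, are statements that quantify over strategies. Strategy Logic [3] makes this quantification explicit. Its extension $\mathrm{SL}_{ii}$, due to Berthon, Maubert, Murano, Rubin and Vardi [1], [2], attaches to each quantifier an observation that limits what the strategy may depend on. Since games with incomparably informed players are undecidable [4], [5], so is model checking $\mathrm{SL}_{ii}$. The main theorem of [1] recovers decidability on *hierarchical instances*, in which each quantifier distinguishes all the positions that the quantifiers above it distinguish.

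This condition fixes one order for the whole game, and other decidable situations are known. Synthesis remains decidable if the order among the players' information changes along a play [6]. Treating such changes in $\mathrm{SL}_{ii}$ is listed as future work in [1]. When actions are public, no order is needed at all [7]. We look for one condition that explains these cases, and we ask whether it is necessary.

Our condition counts information sets. The common knowledge of a group of observations partitions the histories of a game into *cells*. Under a hierarchy, each cell is a single information set of the least informed member of the group. We allow a cell to consist of boundedly many information sets of some member. This member must belong to the outermost block of quantifiers in the group, but it may vary from cell to cell. We prove three results.

1. Model checking is decidable on these *almost hierarchical* instances (Theorem 1).
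2. For fragments defined, like that of [1], by which observations may be nested in which, the condition is necessary and sufficient, game by game (Theorem 2).
3. For synthesis, the condition cannot be weakened to a bound on the length of chains of overlapping information sets (Theorem 3).

**Related work.** The journal version [2] of [1] adds nondeterministic strategies and tight complexity bounds, and [9] adds knowledge operators. Both rely on hierarchical instances. Berwanger, Mathew and van den Bogaard [6] solve synthesis under static, dynamic and recurring hierarchical information, the last for observable objectives only. The static and dynamic cases are transferred to $\mathrm{ATL}^*$ in [8], which notes that observability is the obstacle in the recurring case. Corollary 1 and Proposition 2 settle that case. Theorem 1 also covers the public actions of [7], though not its knowledge operators. We do not subsume results that depend on a particular form of objective, such as [19], [20].

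Exact boundaries are known for synthesis in other models: for architectures [10], and recently for two processes under a message adversary [11]. In the decidable cases of [11], all histories of a cell share the view that one process had a bounded number of rounds earlier. The same property appears in our Proposition 2. The processes of [11] exchange unbounded messages, so neither result contains the other.

Berwanger, Kaiser and Puchala [12] solve synthesis for observable objectives when there are finitely many epistemic structures up to homomorphic equivalence. See [13] for retractions with unobservable objectives. We take from them the use of homomorphisms, but apply it to information rather than to winning strategies, which is what permits alternation. Sorting players by how well they are informed is the "shadow player" idea of [6].

**Outline.** Section II gives the definitions, states the results and compares them with known classes. Section III proves the layering lemma, and Section IV derives Theorem 1. Section V proves Theorems 2 and 3.

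## II. SL with imperfect information

### A. Syntax

We recall the logic of [1]. Fix finite sets $\mathrm{AP}$ of atoms, $\mathrm{Ag}$ of agents and $\mathrm{Obs}$ of observations, and an infinite supply of variables. We write $[m]=\{1,\dots,m\}$. Formulas are given by
$$\varphi ::= p\mid\neg\varphi\mid\varphi\vee\varphi\mid \mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\mid\langle\!\langle x\rangle\!\rangle^o\varphi\mid(a,x)\varphi .$$
We use $\mathbf F$ and $\mathbf G$ as usual, and write $[\![x]\!]^o$ for $\neg\langle\!\langle x\rangle\!\rangle^o\neg$. In a *sentence*, no variable is free and each temporal operator lies under a binding $(a,x)$ for every agent $a$. We assume that double negations are cancelled and that no variable is quantified twice.

### B. Semantics

A *game* $\mathcal G=(\mathrm{Ac},V,\delta,\ell,v_\iota,\mathcal O)$ has finite nonempty sets of actions and positions, a transition function $\delta:V\times\mathrm{Ac}^{\mathrm{Ag}}\to V$, a labelling $\ell:V\to2^{\mathrm{AP}}$, an initial position, and an equivalence $\mathcal O(o)$ on $V$ for each observation $o$.

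A *play* is an infinite path from $v_\iota$, and a *history* is a nonempty finite prefix of a play. Let $H$ be the set of histories and $H_n$ the set of those of length $n$. The *parent* $\rho^-$ of $\rho$ is obtained by deleting the last position. We write $\rho\sim_o\rho'$ if the two histories have equal length and are $\mathcal O(o)$-equivalent position by position. The classes of $\sim_o$ are called *$o$-classes*, or *information sets*. An *$o$-strategy* is a map $H\to\mathrm{Ac}$ that is constant on $o$-classes.

Formulas are evaluated at a history $\rho$, under an assignment $\chi$ of strategies to agents and variables.

- Atoms are read at the last position of $\rho$.
- $\langle\!\langle x\rangle\!\rangle^o\varphi$ holds if $\varphi$ holds under $\chi[x\mapsto\sigma]$ for some $o$-strategy $\sigma$.
- $(a,x)\varphi$ holds if $\varphi$ holds under $\chi[a\mapsto\chi(x)]$.
- $\mathbf X$ and $\mathbf U$ range over the histories that extend $\rho$ when each agent $a$ follows $\chi(a)$.

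For a sentence $\Phi$, we write $\mathcal G\models\Phi$ if $\Phi$ holds at $v_\iota$.

### C. Model checking and almost hierarchical instances

**Cells and blocks.** For a nonempty set $S$ of observations, let $\sim_S$ be the transitive closure of $\bigcup_{o\in S}\sim_o$. Its classes are the *$S$-cells*. In such notation, a variable stands for the observation of its quantifier.

A *block* of $\Phi$ is the set $B$ of variables in a maximal run of consecutive quantifiers $\langle\!\langle x_1\rangle\!\rangle^{o_1}\cdots\langle\!\langle x_m\rangle\!\rangle^{o_m}\varphi$. Consecutive universal quantifiers thus also form a block. We let $\mathrm{In}(B)$ be the set of variables quantified in $\varphi$. A block $B'$ is *above* $B$ if $B\subseteq\mathrm{In}(B')$.

**Definition 1 (Almost hierarchical instances).** An instance $(\Phi,\mathcal G)$ is *$K$-hierarchical* if, for every block $B$, every nonempty $S\subseteq B$ and every $(S\cup\mathrm{In}(B))$-cell $C$, there is $x\in S$ such that $C$ is a union of at most $K$ $x$-classes. It is *almost hierarchical* if it is $K$-hierarchical for some $K$.

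**Example 1 (A possibly scrambled channel).** Let $g$ be the permutation of words computed by an invertible Mealy machine. The environment secretly picks $b\in\{0,1\}$ and then spells a word $w$. Observation $o_1$ shows $w$, and $o_2$ shows $g^b(w)$. The $\{o_1,o_2\}$-cells correspond to the orbits of $g$, and an orbit of size $k$ gives $k$ classes of each observation.

If $g$ flips every bit, the two information sets are incomparable as soon as $w$ is nonempty. Yet every sentence over $o_1,o_2$ gives a 2-hierarchical instance. In general the orbits have bounded size exactly when $g$ has finite order.

Our main result is the following.

**Theorem 1.** *There is an algorithm that, given an almost hierarchical instance $(\Phi,\mathcal G)$, decides whether $\mathcal G\models\Phi$. It does not need $K$ as an input.*

Being $K$-hierarchical is decidable for each $K$ (Lemma 1). Being almost hierarchical is therefore semi-decidable. It is not decidable, by Example 1 and Gillibert's theorem [15] that one cannot decide whether such a $g$ has finite order.

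**The exact boundary.** Let $\preceq$ be a preorder on $\mathrm{Obs}$, and let ${\uparrow}o=\{o':o\preceq o'\}$. The fragment $\mathrm{SL}_{ii}[\preceq]$ consists of the sentences in which a quantifier with observation $o'$ occurs under one with observation $o$ only if $o\preceq o'$.

A formula cannot inspect a strategy at positions where actions have no effect. We remove this artefact by passing to a game $\mathcal G^+$ with one more agent $e$, positions $V\times\{0,1\}$ and initial position $(v_\iota,0)$. The first component evolves as in $\mathcal G$. The second records whether $e$ has just played a fixed action $c_*$, and a new atom $q$ holds when it is 1. Observations ignore this bit, so $\mathcal G$ and $\mathcal G^+$ have the same information sets and cells, up to projection.

**Theorem 2.** *For every game $\mathcal G$ and preorder $\preceq$, the following are equivalent.*

1. *There is $K$ such that, for each $o$, every ${\uparrow}o$-cell is a union of at most $K$ $o$-classes.*
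2. *$(\Phi,\mathcal G^+)$ is almost hierarchical for every $\Phi\in\mathrm{SL}_{ii}[\preceq]$.*
3. *The set $\{\Phi\in\mathrm{SL}_{ii}[\preceq]:\mathcal G^+\models\Phi\}$ is decidable.*

If $o\preceq o'$ means $\mathcal O(o')\subseteq\mathcal O(o)$, we get the fragment of [1], and (1) holds with $K=1$. If $\preceq$ relates all observations, we find that the whole logic is decidable on $\mathcal G^+$ exactly when the $\mathrm{Obs}$-cells contain boundedly many information sets.

**Applications.** Call a set $\Omega$ of observations *almost hierarchical* if there is $K$ such that, for all nonempty $S\subseteq\Omega$, each $S$-cell is a union of at most $K$ $o$-classes for some $o\in S$. Let $o_p$ be interpreted as the identity. Synthesis for players $a_1,\dots,a_n$ against an environment $b$, with LTL objective $\psi$, is expressed by
$$\Phi_{\rm Synth}=\langle\!\langle x_1\rangle\!\rangle^{o_1}\cdots\langle\!\langle x_n\rangle\!\rangle^{o_n}[\![y]\!]^{o_p}(a_1,x_1)\cdots(a_n,x_n)(b,y)\psi .$$

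**Corollary 1.** *On games where the players' observations form an almost hierarchical set, the following are decidable: synthesis for $\omega$-regular objectives, observable or not; existence of a pure Nash equilibrium for LTL goals; and model checking $\mathrm{ATL}^*$ with imperfect information and perfect recall, in the semantics of [8].*

*Proof.* Adding $o_p$ to a set of observations does not change its cells. So a block of quantifiers for the players, with only $o_p$-quantifiers below it, gives an almost hierarchical instance. This covers $\Phi_{\rm Synth}$. For an $\omega$-regular objective, first take the product with a deterministic parity automaton hidden from the players.

For equilibria we follow [1] and quantify deviations with $o_p$. This is harmless, because a deviation produces one play, which a strategy depending only on time also produces.

For $\mathrm{ATL}^*$, evaluate innermost coalition formulas at every reachable position $v$, replace them by atoms, and repeat, as in [8]. Each evaluation is a synthesis problem in the game started at $v$. That game inherits the bound $K$: prefixing a fixed path to $v$ sends cells into cells, and distinct classes into distinct classes. ∎

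**A weakening that fails.** The *information graph* of $o_1,o_2$ is the bipartite graph joining each $o_1$-class to the $o_2$-classes that it meets. If $\{o_1,o_2\}$ is almost hierarchical with bound $K$, its simple paths have at most $2K+1$ vertices. One might hope that bounded paths are enough. Finitely coloured graphs with bounded paths are finite in number up to homomorphic equivalence [18], which is the hypothesis used in [12] for observable objectives.

**Theorem 3.** *For $n=2$, whether $\mathcal G\models\Phi_{\rm Synth}$ is undecidable, even on games whose information graph has no simple path with more than 15 vertices.*

### D. Comparison with other classes

We say that actions are *public* if, after a first move that models a hidden choice of initial state, every observation reveals each joint action.

**Proposition 1.** *Hierarchical instances are 1-hierarchical. If actions are public, every instance is $|V|$-hierarchical.*

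*Proof.* In the first case, take for $x$ the outermost variable of $S$. All other relations involved refine $\sim_x$, so each cell is one $x$-class. In the second case, a history in a given cell is determined by its first move. ∎

A set $\Omega$ yields *recurring hierarchical information* [6] if every play has infinitely many prefixes whose $o$-classes, for $o\in\Omega$, are totally ordered by inclusion. Static and dynamic hierarchical information are special cases.

**Proposition 2.** *If $\Omega$ yields recurring hierarchical information, it is almost hierarchical.*

*Proof.* Call a history *ordered* if its classes are totally ordered. Ordered histories form a regular set (Section III-A). Take a deterministic automaton for it that remembers the last position, and let $D$ be its number of states. Among any $D+1$ consecutive prefixes of a history, one is ordered. Otherwise, repeating a loop would give a play with finitely many ordered prefixes.

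Let $S\subseteq\Omega$ and let $C\subseteq H_n$ be an $S$-cell. If $n\le D+1$, then $|C|\le|V|^D$. Otherwise, let $\mathcal P$ be the family of all $o$-classes with $o\in S$. For each $P\in\mathcal P$, choose an inclusion-maximal $\max(P)\in\mathcal P$ containing $P$, and a set $\mathrm{up}(P)\in\mathcal P$ containing the parents of its members. Both choices depend only on the set $P$. Put
$$P^0=\max(P),\qquad P^{k+1}=\max(\mathrm{up}(P^k)).$$

If $P,Q\in\mathcal P$ both contain $\rho\in C$, then $P^k$ and $Q^k$ are maximal sets containing the $k$-th ancestor of $\rho$. For some $k\le D$ this ancestor is ordered, so $P^k=Q^k$, and hence $P^D=Q^D$. As $C$ is connected, $P^D$ is the same for all $P\subseteq C$. It is an $o$-class for some $o\in S$, and it contains the $D$-th ancestor of every member of $C$. So $C$ contains at most $|V|^D$ $o$-classes. ∎

## III. Layering almost hierarchical information

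### A. Regular views

A relation on $H$ is *regular* if a finite automaton recognises it by reading its arguments synchronously. Examples are equal length, parenthood, the lexicographic order and each $\sim_o$. We use the basic theorem on automatic structures [16]: relations that are first-order definable from regular ones are effectively regular, and first-order sentences about them are decidable.

A map from $H$ to a finite set is *regular* if its fibres are. Finitely many regular maps can all be read off the state of one deterministic automaton. To *number* a bounded family of disjoint classes, we order them by their lexicographically least members. For a definable family this numbering is definable, and a bound can be found by trying successive values.

**Definition 2 (Views).** A *view* is a regular equivalence $\approx$ on $H$ such that:

- related histories have equal length;
- $\rho\approx\rho'$ implies $\rho^-\approx\rho'^-$, so that the classes form a tree;
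- this tree has bounded branching.

Each $\sim_o$ is a view. For a family of views $\approx_i$, we define $\approx_S$ and $S$-cells as before.

**Lemma 1.** *Given views $(\approx_i)_{i\in T}$, a set $S\subseteq T$ and $K\geq 1$, one can decide whether each $T$-cell is a union of at most $K$ $\approx_i$-classes for some $i\in S$. If so, $\approx_T$ is effectively regular.*

*Proof.* Let $R=\bigcup_{i\in T}\approx_i$. If a cell consists of at most $K$ $\approx_i$-classes, any two of its members are joined by at most $K$ steps inside these classes and $K-1$ steps between them. So the property implies $R^{2K}\subseteq R^{2K-1}$, which is decidable. When this inclusion holds, $\approx_T$ equals $R^{2K-1}$ and the property is first-order. ∎

The next lemma is due to Berwanger and Doyen [14].

**Lemma 2.** *For each view $\approx$ one can compute a regular map $\beta$, its signal, such that histories of length at least 2 satisfy $\rho\approx\rho'$ iff $\rho^-\approx\rho'^-$ and $\beta(\rho)=\beta(\rho')$.*

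*Proof.* Let $\beta(\rho)$ be the number of the class of $\rho$ among its siblings. ∎

### B. The layering lemma

We distribute the information sets of several views over a chain of views, with boundedly many of them in each class of the chain.

**Lemma 3 (Layering).** *Let $\approx_1,\dots,\approx_m$ be views. Suppose that for all nonempty $S\subseteq[m]$, each $S$-cell is a union of at most $K$ $\approx_i$-classes for some $i\in S$. Then one can compute views $E_1\supseteq\dots\supseteq E_m$, regular maps $\lambda_1,\dots,\lambda_m:H\to[m]$ and a number $N$ such that:*

- *(a) $\bigcap_i\approx_i\ \subseteq E_m$;*
- *(b) if $\rho\approx_j\rho'$ and $\lambda_j(\rho)=r$, then $\lambda_j(\rho')=r$ and $\rho\,E_r\,\rho'$;*
- *(c) each $E_r$-class contains at most $N$ $\approx_j$-classes on which $\lambda_j=r$.*

The difficulty is perfect recall. A well-informed player may later become the least informed one in some cell. A few of her information sets must then share a class of $E_1$, and so their ancestors must have shared one all along. We anticipate such merges by grouping the information sets that every symmetry fixes together.

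*Proof.* **Types.** By Lemma 1, each $\approx_S$ is regular. The *leader* of an $S$-cell is the least $i\in S$ that has at most $K$ classes in it. Number these classes. Fix a deterministic automaton whose state $\tau(\rho)$ after reading $\rho$ determines:

- the last position of $\rho$ and the signals $\beta_i(\rho)$ of all the views;
- for each $S$, the leader of the $S$-cell of $\rho$ and the number of the leader's class containing $\rho$.

**Endomorphisms.** An *endomorphism* of $H_n$ is a map $f:H_n\to H_n$ such that $\tau\circ f=\tau$ and, for all $i$, $\rho\approx_i\rho'$ implies $f(\rho)\approx_i f(\rho')$. It sends $S$-cells into $S$-cells.

It also lifts to an endomorphism $f^+$ of $H_{n+1}$, given by $f^+(\rho v)=f(\rho)v$. Indeed, $f(\rho)v$ is a history because $\tau$ determines the last position. The map $f^+$ preserves $\tau$ by determinism, and then preserves each $\approx_i$ by Lemma 2.

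**A preorder.** A *vertex* is an $\approx_i$-class tagged with its index $i$. Let $P_i(\rho)$ be the vertex of index $i$ containing $\rho$. An endomorphism $f$ *fixes* $P$ if $f(P)\subseteq P$, or equivalently if it sends some member of $P$ into $P$. For vertices in the same $H_n$, put
$$P\le Q\quad\text{iff every endomorphism of $H_n$ that fixes $Q$ also fixes $P$.}$$
This is a preorder. Let $\equiv$ be its equivalence and $<$ its strict part.

*Claim 1. If $P_i(\rho)\le P_j(\rho')$, then $P_i(\rho^-)\le P_j(\rho'^-)$.*

Let $f$ fix $P_j(\rho'^-)$. By Lemma 2, $f^+$ fixes $P_j(\rho')$, so it fixes $P_i(\rho)$. Thus $f^+(\rho)\approx_i\rho$, and taking parents gives $f(\rho^-)\approx_i\rho^-$.

*Claim 2. If $i$ leads an $\{i,j\}$-cell $C$ and $\rho,\rho'\in C$, then $P_i(\rho)\le P_j(\rho')$ and $P_i(\rho)\equiv P_i(\rho')$.*

An endomorphism that fixes $P_j(\rho')$ or $P_i(\rho')$ sends $C$ into $C$. As it preserves numbers, it fixes every $\approx_i$-class in $C$.

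*Claim 3. The relations $P_i(\rho)\le P_j(\rho')$ are effectively regular. One can compute $N$ such that $|\{P:P\le Q\}|\le N$ for all $Q$.*

Let $\rho\in H_n$ and $S_1=[m]$. For $r=1,\dots,m$, let $C_r(\rho)$ be the $S_r$-cell of $\rho$, and obtain $S_{r+1}$ by removing its leader from $S_r$. The sets $S_r$ are determined by $\tau(\rho)$. Put $C_0(\rho)=H_n$ and $C_{m+1}(\rho)=\{\rho\}$. The sets $C_r(\rho)$ decrease with $r$, and by induction all members of $C_r(\rho)$ have the same $C_0,\dots,C_r$. So the pairs $(r,C_r(\rho))$ form a tree whose leaves are the histories in $H_n$.

A $\tau$-preserving map $f$ on the leaves is an endomorphism iff it extends to a map of this tree that preserves depth and parenthood. An endomorphism extends because it sends cells into cells. Conversely, suppose that $f$ extends and $\rho\approx_i\rho'$. Choose $r$ such that $i$ leads $C_r(\rho)$. Then $\rho$ and $\rho'$ lie in this cell and carry the same number. So $f(\rho)$ and $f(\rho')$ lie in one $S_r$-cell led by $i$ and carry the same number, that is, $f(\rho)\approx_i f(\rho')$.

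Define a preorder $\sqsubseteq$ on nodes of equal depth. On leaves it is equality of $\tau$. On inner nodes, $c\sqsubseteq c'$ if each child of $c$ is $\sqsubseteq$ some child of $c'$. Thus $c\sqsubseteq c'$ iff the subtree at $c$ maps into the subtree at $c'$ preserving $\tau$. The height is $m+1$, so $C_r(\rho)\sqsubseteq C_r(\rho')$ is first-order definable.

Some endomorphism sends $\rho_1$ to $\rho_1'$ and $\rho_2$ to $\rho_2'$ iff, for all $r$,
$$C_r(\rho_k)\sqsubseteq C_r(\rho_k')\ \ (k=1,2),\quad\text{and}\quad C_r(\rho_1)=C_r(\rho_2)\Rightarrow C_r(\rho'_1)=C_r(\rho'_2).$$
Necessity is clear. For sufficiency, map the two branches as prescribed, and use $\sqsubseteq$ to map each subtree hanging off them. Now $P_i(\rho_1)\le P_j(\rho_2)$ says that, for all such $\rho_1',\rho_2'$, if $\rho_2'\approx_j\rho_2$ then $\rho_1'\approx_i\rho_1$. This is first-order, hence regular.

For the bound, let $t_{m+1}$ be the number of states of the automaton, and $t_r=2^{t_{r+1}}$. At depth $r$, the preorder $\sqsubseteq$ has at most $t_r$ equivalence classes. Let $Q=P_j(\rho)$. Below each node, *keep* one child from each equivalence class that occurs among its children, preferring nodes on the branch of $\rho$.

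Map the root to itself. Having mapped $c$ to some $c'\sqsupseteq c$, map each child $d$ of $c$ to a kept child $d'\sqsupseteq d$ of $c'$, with $d'=d$ on the branch of $\rho$. This gives an endomorphism that fixes $Q$ and has at most $t_1\cdots t_{m+1}$ values. Every $P\le Q$ contains one of these values, so $N=m\,t_1\cdots t_{m+1}$ will do. This proves Claim 3.

**The layers.** By Claim 2, the vertices $P_1(\rho),\dots,P_m(\rho)$ are pairwise comparable. List them as $U_1(\rho)\le\dots\le U_m(\rho)$, breaking ties by index. Define
$$\rho\,E_r\,\rho'\ \text{ iff }\ U_s(\rho)\equiv U_s(\rho')\text{ for all }s\le r,\qquad \lambda_j(\rho)=1+|\{i:P_i(\rho)<P_j(\rho)\}|.$$
These are regular by Claim 3. The $E_r$ form a decreasing chain of equivalences, and (a) is immediate.

We check that $E_r$ is a view. By Claim 1, the parents of $U_1(\rho),\dots,U_m(\rho)$ list the $m$ vertices of $\rho^-$ in nondecreasing order. So the parent of $U_s(\rho)$ is equivalent to $U_s(\rho^-)$. By Claim 1 again, $\rho\,E_r\,\rho'$ implies $\rho^-E_r\,\rho'^-$. Moreover, given the $E_r$-class of $\rho^-$, each $U_s(\rho)$ with $s\le r$ is a child of one of at most $N$ vertices. So the branching is bounded.

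For (b), let $\rho\approx_j\rho'$ and $\lambda_j(\rho)=r$. Suppose $P_i(\rho)<P_j(\rho)$. By Claim 2, $j$ does not lead the $\{i,j\}$-cell of $\rho$, so $i$ does. That cell contains $\rho'$, whence
$$P_i(\rho')\equiv P_i(\rho)<P_j(\rho)=P_j(\rho').$$
By symmetry, the same indices lie strictly below $j$ at $\rho$ and at $\rho'$, and their vertices are equivalent. So $\lambda_j(\rho')=r$, and $U_s(\rho)\equiv U_s(\rho')$ for $s<r$. Finally, $U_r(\rho)\equiv P_j(\rho)\equiv U_r(\rho')$.

For (c), $\lambda_j(\rho)=r$ implies $P_j(\rho)\equiv U_r(\rho)$. The $\equiv$-class of $U_r(\rho)$ is determined by the $E_r$-class of $\rho$, and it has at most $N$ members. ∎

## IV. Model-checking almost hierarchical instances

We prove Theorem 1 by a reduction to the logic $\mathrm{QCTL}^*_{ii}$ of [1]. Its models are finite Kripke structures whose states are tuples, and its formulas are evaluated on their tree unfoldings. It extends $\mathrm{CTL}^*$ with quantifiers $\exists^{I}p$, where $I$ is a set of components. Such a quantifier relabels the tree with $p$, so that nodes with the same sequence of $I$-components agree on $p$. A formula is *hierarchical* if $I\subseteq I'$ whenever $\exists^{I'}$ occurs under $\exists^I$.

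**Theorem 4 ([1, Section IV]).** *Model checking hierarchical $\mathrm{QCTL}^*_{ii}$ formulas is decidable.*

Let $(\Phi,\mathcal G)$ be almost hierarchical. Using Lemma 1, try $K=1,2,\dots$ until the instance is found to be $K$-hierarchical.

**Layering each block.** For $x$ in a block $B$, let $\approx_x$ be $\sim_{\{x\}\cup\mathrm{In}(B)}$. By Definition 1 with $S=\{x\}$, each $\approx_x$-class is a union of at most $K$ $x$-classes. So $\approx_x$ is regular by Lemma 1. It passes to parents and has branching at most $K|V|$, so it is a view.

For nonempty $S\subseteq B$, the cells of $(\approx_x)_{x\in S}$ are the $(S\cup\mathrm{In}(B))$-cells. Lemma 3 therefore applies to $(\approx_x)_{x\in B}$. It gives views $E^B_1\supseteq\dots\supseteq E^B_{|B|}$ and maps $\lambda_x$. Let $N$ be a bound valid for all blocks, and put
$$F^B_r=E^B_r\cap\bigcap_{B'\text{ above }B}E^{B'}_{|B'|}.$$

If $x\in B$ and $B'$ is above $B$, then $\sim_x\ \subseteq\ \approx_y$ for all $y\in B'$. By (a), $\sim_x\ \subseteq E^{B'}_{|B'|}$. With (b), it follows that on each $x$-class, $\lambda_x$ has a constant value $r$ and the class lies in one $F^B_r$-class. By (c), an $F^B_r$-class contains at most $NK$ $x$-classes with $\lambda_x=r$. Numbering them gives a regular map $\mu_x:H\to[NK]$ such that, whenever $\lambda_x(\rho)=r$,
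$$\rho\sim_x\rho'\iff \lambda_x(\rho')=r,\quad \mu_x(\rho')=\mu_x(\rho)\quad\text{and}\quad\rho\,F^B_r\,\rho'.\tag{1}$$

Consequently, the unions of $x$-classes are exactly the sets
$$\{\rho:\rho\in Z_{\lambda_x(\rho),\mu_x(\rho)}\},\quad\text{where each $Z_{r,s}$ is a union of $F^B_r$-classes.}\tag{2}$$
Each such set is a union of $x$-classes, by (1) from left to right. Conversely, given a union $Y$ of $x$-classes, let $Z_{r,s}$ be the union of the $F^B_r$-classes of those $\rho\in Y$ with $\lambda_x(\rho)=r$ and $\mu_x(\rho)=s$. By (1) from right to left, the set in (2) is $Y$.

**Constructing the structure.** Take a deterministic automaton whose state determines the last position, the signals of all the $E^B_r$, and all $\lambda_x$ and $\mu_x$. Let $\mathrm{st}(\rho)$ be the tuple with one component $(B,r)$ for each of these signals, and a last component for the automaton's state.

Our structure has states $\mathrm{st}(\rho)$, initial state $\mathrm{st}(v_\iota)$ and transitions $\mathrm{st}(\rho)\to\mathrm{st}(\rho v)$. It carries the original atoms, atoms $p_v$ naming the last position, and atoms $d_{x,r,s}$ stating that $\lambda_x=r$ and $\mu_x=s$. Its unfolding is isomorphic to $H$. Let
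$$I(B,r)=\{(B,s):s\le r\}\cup\{(B',s):B'\text{ above }B,\ s\le|B'|\}.$$
By Lemma 2, two nodes have the same sequence of $I(B,r)$-components iff they are $F^B_r$-related.

**Constructing the formula.** Fix a surjection $\{0,1\}^l\to\mathrm{Ac}$. For $x\in B$, $k\in[l]$, $r\in[|B|]$ and $s\in[NK]$, take a new atom $z_{x,k,r,s}$, and let
$$\mathrm{bit}_{x,k}=\bigvee_{r,s}(d_{x,r,s}\wedge z_{x,k,r,s}).$$
Let $\mathrm{act}_{x,c}$ be the Boolean formula saying that these $l$ bits encode action $c$. By (2), as each $z_{x,k,r,s}$ ranges over unions of $F^B_r$-classes, the encoded map $H\to\mathrm{Ac}$ ranges over exactly the strategies allowed for $x$.

Let $Q_B$ be the list of all quantifiers $\exists^{I(B,r)}z_{x,k,r,s}$ with $x\in B$, sorted by increasing $r$. Sorting is harmless, since they are all existential. As in [1], [17], the translation keeps a partial map $f$ from agents to variables. It fixes atoms and commutes with Boolean connectives. Writing $B\,\varphi$ for a block followed by $\varphi$, we set
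$$\begin{aligned}
\mathrm{tr}_f(B\,\varphi)&=Q_B\,\mathrm{tr}_f(\varphi),\\
\mathrm{tr}_f((a,x)\varphi)&=\mathrm{tr}_{f[a\mapsto x]}(\varphi),\\
\mathrm{tr}_f(\mathbf X\varphi)&=\mathbf E(\mathrm{out}_f\wedge\mathbf X\,\mathrm{tr}_f(\varphi)),\\
\mathrm{tr}_f(\varphi\,\mathbf U\,\varphi')&=\mathbf E(\mathrm{out}_f\wedge(\mathrm{tr}_f(\varphi)\,\mathbf U\,\mathrm{tr}_f(\varphi'))),
\end{aligned}$$
where
$$\mathrm{out}_f=\mathbf G\bigvee_{v\in V,\ \mathbf c\in\mathrm{Ac}^{\mathrm{Ag}}}\Big(p_v\wedge\bigwedge_{a\in\mathrm{Ag}}\mathrm{act}_{f(a),\mathbf c_a}\wedge\mathbf X\,p_{\delta(v,\mathbf c)}\Big).$$

**Correctness.** Suppose that the $z$-atoms encode $\chi(x)$ for each variable $x$ quantified above $\varphi$, and that $\chi(a)=\chi(f(a))$ on the domain of $f$. By induction, $\varphi$ holds at $\rho$ under $\chi$ iff node $\rho$ satisfies $\mathrm{tr}_f(\varphi)$. The block case is (2). In the temporal cases $f$ is total, since $\Phi$ is a sentence, and the only path from $\rho$ satisfying $\mathrm{out}_f$ is the outcome of $\chi$. The other cases are immediate.

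Finally, $I(B,r)$ grows with $r$ and contains every $I(B',r')$ with $B'$ above $B$. So $\mathrm{tr}_\emptyset(\Phi)$ is hierarchical, and Theorem 4 gives Theorem 1. ∎

## V. Beyond almost hierarchical instances

### A. Proof of Theorem 2

Assume (1), and let $\Phi\in\mathrm{SL}_{ii}[\preceq]$. Given $S\subseteq B$, let $o$ be the observation of the outermost variable of $S$. Every $(S\cup\mathrm{In}(B))$-cell lies in an ${\uparrow}o$-cell, which gives (2). Theorem 1 shows that (2) implies (3).

Now suppose that (1) fails, and fix $o$ whose ${\uparrow}o$-cells contain unboundedly many $o$-classes. Then $|\mathrm{Ac}|\ge2$ and $|V|\ge2$. Let $T$ be the tree of $o$-classes, whose branching is at most $|V|$. For $o'\succeq o$, let $R_{o'}$ relate two nodes of $T$ if some $o'$-class meets both.

**Interpreting MSO.** We reduce the monadic second-order (MSO) theory of $(T,\text{child},(R_{o'})_{o'\succeq o})$ to the set in (3). As usual we may use set variables only, with three kinds of atomic formulas: $X\subseteq Y$; some node of $X$ has a child in $Y$; and some node of $X$ is $R_{o'}$-related to a node of $Y$.

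An $o$-strategy $x$ represents the set of nodes where it plays $c_*$, and $\exists X$ becomes $\langle\!\langle x\rangle\!\rangle^o$. The formula $[x]:=(e,x)\mathbf Xq$ holds at a history iff $x$ plays $c_*$ there.

Let $\mathbf E^{o'}\psi$ quantify a new $o'$-strategy for each agent, bind them, and assert $\psi$. Every play results from strategies that depend only on time. So, for an LTL formula $\psi$ over tests $[x]$, the formula $\mathbf E^{o'}\psi$ says at the initial position that some play satisfies $\psi$. We translate the three atomic formulas as
$$\neg\mathbf E^o\mathbf F([x]\wedge\neg[y]),\qquad \mathbf E^o\mathbf F([x]\wedge\mathbf X[y]),$$
$$[\![z]\!]^{o'}\,\mathbf E^{o'}\mathbf F\big(([x]\wedge\neg[z])\vee([y]\wedge[z])\big).$$
The last says that no union of $o'$-classes contains $\bigcup X$ and avoids $\bigcup Y$, which is the required meaning. All resulting sentences are in $\mathrm{SL}_{ii}[\preceq]$.

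**Undecidability.** Write $u\simeq u'$ if $u$ and $u'$ lie in the same ${\uparrow}o$-cell. This is the transitive closure of $\bigcup R_{o'}$, so it is MSO-definable. It relates only nodes of equal depth, it passes to parents, and its classes have unbounded size. We use it like the equal-level predicate of [21].

Given a Turing machine, write its configurations as words over an alphabet $\Gamma$, with the state marked on the scanned symbol. Consider a labelling of $T$ by $\Gamma\cup\{\bot\}$. Let $w(u)$ be the word read upwards from $u$, stopping before the first $\bot$ or after the root. Write $u\to u'$ if $u\simeq u'$ and $w(u),w(u')$ are successive configurations of equal length.

If $u\simeq u'$, an ancestor of $u$ and an ancestor of $u'$ have equal depth iff they are $\simeq$-related. So the two words can be compared letter by letter, and $\to$ is MSO-definable from the labelling. Hence one can compute an MSO sentence saying that, for some labelling, a $\to$-path leads from an initial configuration on blank tape to a halting one.

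If this sentence is true, the machine halts. Conversely, write a halting run as $k$ configurations of a common length $l$. A $\simeq$-class with at least $k|V|^l$ nodes contains $k$ nodes whose $l$-th ancestors exist and are distinct. The paths up to these ancestors are disjoint. Write one configuration on the lowest $l$ nodes of each path, and $\bot$ elsewhere. This labelling witnesses the sentence. So (3) fails. ∎

### B. Proof of Theorem 3

The players will have to describe a tiling. They cannot announce its coordinates, which will instead appear as ordinal ranks.

**A constraint problem.** An *object* $a$ has a type from a finite set, and a fixed number of ordinal coordinates $a_i$. A *system* is a list of conditions $\theta_0(a,b),\theta_1(a,b),\dots$. Each is a Boolean combination of statements about the two types and comparisons of an $a_i$ with a $b_j$. A *solution* is a nonempty set $J$ of objects such that:

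- $\theta_0(a,b)$ holds for all $a,b\in J$;
- for all $a\in J$ and $k\ge1$, some $b\in J$ satisfies $\theta_k(a,b)$.

The following problem is undecidable, by the usual encoding of halting computations. We are given tiles with horizontal and vertical matching relations, a tile $t_0$, and sets of "right" and "top" tiles. We ask for a tiled finite rectangle with $t_0$ in the lower left corner, in which right tiles fill exactly the last column and top tiles exactly the last row.

Take tiles as types, coordinates $x,x',y,y'$, and the following conditions.

- $\theta_0$: if $a_x=b_x$, then $a_{x'}=b_{x'}$, $a_x<b_{x'}$, and both or neither of the tiles are right tiles. The same holds for $y$ and top tiles. If $a_x=b_x$ and $a_y=b_y$, the tiles are equal.
- $\theta_1$: the tile of $b$ is $t_0$.
- $\theta_2$: either $a$ has a right tile, or $b_x=a_{x'}$, $b_y=a_y$ and the tiles match horizontally.
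- $\theta_3$: the vertical analogue of $\theta_2$.

A tiling gives a finite solution, with coordinates $(i,i+1,j,j+1)$. Conversely, in a finite solution, start at an object with tile $t_0$ and iterate $x\mapsto x'$ and $y\mapsto y'$ until a right column and a top row are reached. Both sequences increase, so they stop. By $\theta_2$, $\theta_3$ and $\theta_0$, the resulting rectangle is correctly tiled.

**Making the system positive.** Give each coordinate $a_i$ a mirror coordinate $\bar a_i$. For all original $i,j$, add to $\theta_0$ the clause
$$(a_i\ge b_j\vee\bar a_i>\bar b_j)\wedge(a_i>b_j\vee\bar a_i\ge\bar b_j).$$
Applied to $(a,b)$ and to $(b,a)$, these clauses give $a_i<b_j\Leftrightarrow\bar a_i>\bar b_j$ and $a_i\le b_j\Leftrightarrow\bar a_i\ge\bar b_j$. Every finite solution can be given such mirrors. Every solution with mirrors is finite, since an infinite increasing sequence of values would have decreasing mirrors.

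Using the two equivalences, rewrite all conditions so that comparisons occur only unnegated, as *inequalities* $a_i\ge b_j$ or $a_i>b_j$ between the eight coordinates. Finally add $\theta_4$: the types are equal and $a_i\ge b_i$ for all $i$. It is satisfied by $b=a$. The new system has a solution iff a tiling exists.

**The game.** In each round the environment emits $0$, $1$ or $\#$. A *segment* is a binary word, its *content*, followed by $\#$. Player 1 sees every letter. Player 2 sees only whether the letter is $\#$.

At most once, with the first letter of a segment, the environment may open a *window* covering that segment and the next. Player 2 is told, and sees all letters in the window. Player 1 is not told. The move after the window leads to a sink that both players see. The players' actions are never observed.

In each round, each player forecasts whether the coming letter is $\#$, and makes four guesses at its value as a bit. In the round after a $\#$, each also attaches a type and a set of inequalities to the segment just ended. The players win if the environment ever contradicts a forecast of player 1. Otherwise they must meet the following requirements.

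If a window is opened:

- (W) The players agree on the type of its first segment, and on the guesses and inequalities of its second segment.

If no window is ever opened:

- (N1) Their forecasts always agree, and there are infinitely many segments.
- (N2) For each $p$, the types of segments $p$ and $p+1$ and the inequalities of segment $p+1$ make $\theta_0$ true, where inequalities that are not attached count as false. They also make $\theta_k$ true if the $k$-th guess was right for every bit of segment $p+1$.
- (N3) There are no $p_0$ and indices $(i_p)_{p\ge p_0}$ such that each segment $p+1$ carries $a_{i_p}\ge b_{i_{p+1}}$ or $a_{i_p}>b_{i_{p+1}}$, the latter infinitely often.

Requirements (N2) and (N3) refer to the actions of player 1. The objective is $\omega$-regular. We store a deterministic parity automaton for it in the positions, hidden from both players, and state its acceptance condition in LTL.

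**Paths are short.** Consider a component of the information graph before the sink. It has a fixed pattern of $\#$'s. Call *current* the segment containing the last letter.

Delete the one vertex at which player 2 has seen no window. In each remaining component, the bits $v$ of the current segment are fixed. Delete the vertex at which player 2 has seen only $v$. In each remaining component, the content $u$ of the previous segment is also fixed. Deleting the vertex at which she has seen $u$ and $v$ leaves isolated vertices.

Restoring a vertex changes a bound $L$ on paths to at most $2L+1$, so we get the bounds $1,3,7,15$. In the sink, player 1 knows where the window was, so the components there are stars.

**From solutions to strategies.** Given a solution $J$, which is finite, choose a surjection $h:\{0,1\}^l\to J$. Both players forecast $\#$ after every $l$ bits. To a segment $v$, player 1 attaches the type of $h(v)$. If $v$ follows $u$, she also attaches the inequalities true of $(h(u),h(v))$. After a segment $u$, her $k$-th guesses spell some $v$ with $\theta_k(h(u),h(v))$. Player 2 sees enough to do the same where (W) requires it. Then (W), (N1) and (N2) hold by construction, and (N3) holds because ordinals are well founded.

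**From strategies to solutions.** Fix winning strategies, and consider only plays in which the environment obeys the forecasts of player 1. By (N1), the segment lengths are the same in all plays without a window, and every sequence of contents of these lengths occurs.

Player 1 does not notice a window before the sink. So by (W), the type she attaches to segment $p$ depends only on $p$ and its content $u$. Her inequalities for segment $p+1$ depend only on $p$, $u$ and its content $v$. Her guesses in that segment depend only on $p$, $u$ and the bits of $v$ seen so far. In particular, for all $p$, $u$ and $k$, some $v$ makes every $k$-th guess right.

Form a graph on the triples $(p,u,i)$. Draw an edge from $(p,u,i)$ to $(p+1,v,j)$ if $a_i\ge b_j$ or $a_i>b_j$ is attached for $p,u,v$, and call it *strict* in the latter case. By (N3), no path has infinitely many strict edges. So we can define ordinal ranks by
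$$\mathrm{rk}(s)=\sup\{\mathrm{rk}(t)+1: \text{some path from $s$ to $t$ has a strict edge}\}.$$
Ranks never increase along edges, and they decrease along strict edges.

Let $a(p,u)$ be the object with the type attached to $(p,u)$ and with coordinates $\mathrm{rk}(p,u,i)$. All attached inequalities are true of these objects. By (N2) and positivity, $\theta_0(a(p,u),a(p+1,v))$ holds for all $v$, and $\theta_k(a(p,u),a(p+1,v))$ holds for some $v$.

Let $J$ be the set of objects that occur among the $a(p,\cdot)$ for all large $p$. Starting from any $b=a(p,v)$ and following witnesses for $\theta_4$, the type stays fixed and the coordinates never increase. The sequence therefore stabilises at some $b^*\in J$, so $J$ is nonempty. By positivity, $\theta_k(a,b)$ implies $\theta_k(a,b^*)$, so each $a\in J$ has all its witnesses in $J$. Any two members of $J$ occur at consecutive levels, so they satisfy $\theta_0$. Thus $J$ is a solution, and the players win iff a tiling exists. ∎

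## VI. Outlook

We replaced the hierarchy condition of [1] by a bound on the number of information sets in common-knowledge cells. This keeps $\mathrm{SL}_{ii}$ decidable while allowing changing and intermittent hierarchies, and it is the exact boundary for every fragment defined by a nesting preorder.

Theorem 2 uses quantifier alternation. For a fixed shape of formula, such as $\Phi_{\rm Synth}$, we have not found an exact criterion: Theorem 1 gives a sufficient condition, and Theorem 3 rules out its most natural weakening. We also leave open the precise complexity for fixed $K$, which is non-elementary already on hierarchical instances [2], and the addition of knowledge operators as in [7], [9].
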